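\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\kl}{\mathfrak{k}}

\begin{document}
\title{A short proof of quasimodularity for elliptic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\it $\eta$-bracket} is a sum over the partitions with a given $N$-core $\eta$, weighted by a ratio of hook products. For $N=1,2,3,4,6$ it governs the branched covers of the elliptic orbifold of order $N$. In 2018, extending work of Bloch--Okounkov and Eskin--Okounkov, Engel proved that the $\eta$-bracket of any shifted symmetric function of the $N$-quotients is a quasimodular form for $\Gamma(N)$.

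We give a short proof of this theorem, for all $N$ and $\eta$, without operator traces or contour integrals. The weight is a value of a polynomial in $N$ parameters. When the parameters are positive integers, the sum over partitions is a derivative of a product of theta functions, and quasimodularity can be read off. Polynomial interpolation does the rest.
\end{abstract}

\maketitle

\section*{Introductory remarks}

This note gives a new proof of the main theorem of Engel's paper \cite{engel2}, restated as Theorem \ref{main} below. Its applications to Hurwitz numbers, tilings and Masur--Veech volumes are explained in \cite{engel1}. The case $N=1$ is due to Bloch and Okounkov \cite{bo}, and has other proofs in \cite{zagier, gm1, hm}. The case $N=2$, $\eta=\emptyset$ goes back to Eskin and Okounkov \cite{eo}; see also \cite{gm2}. The only earlier proof of the general case that I know is Engel's. It realizes the weight as the diagonal of an operator on Fock space, evaluates a cyclically twisted trace, and then extracts constant terms from theta quotients in many variables.

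We bypass all three steps. The weight is a special value of a polynomial ${\bf w}_m$ in $m=(m_1,\dots,m_N)$. If the $m_r$ are positive integers with sum $t$, then ${\bf w}_m$ is a signed product of Vandermonde determinants on a subset of $\Z^t$. The weighted sum of a shifted symmetric function is then obtained by differentiating
$$\prod_{0\leq i<j<t}\theta(x_i/x_j)$$
at a single $N$-torsion point. After normalization it is a polynomial in Eisenstein series, of weight bounded {\it independently of $m$}. Membership in a fixed finite-dimensional space is a polynomial condition on $m$, so it holds for all $m\in\C^N$. Beyond the abacus description of partitions, we quote only the classical transformation laws of Eisenstein series and Klein forms.

Specializing to integers, applying Macdonald's identity and interpolating is how Westbury \cite{westbury} and Han \cite{han} proved the hook length formula of Nekrasov and Okounkov \cite{no}; see also \cite{dh, lw}. Here we apply that idea to cycles of $N$ partitions and to averages of arbitrary shifted symmetric functions. The factors of ${\bf w}_m$ are the Nekrasov factors of gauge theory, known to be matrix entries of vertex operators \cite{no, co}. The cyclic factorization of the weight and the product formula for the bracket of $1$ both appear, in other forms, in \cite{engel2}. For $N=1$ and arbitrary $m$, quasimodularity is a theorem of Carlsson \cite{carlsson}.

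\section{Theta series associated to quotients and cores}

Fix $N\geq 1$, and put $q=e^{2\pi i\tau}$ and $p=q^N$. A {\it quasimodular form} for a congruence subgroup is a polynomial in $E_2$ whose coefficients are holomorphic modular forms for that group; mixed weight is allowed. Let $\QM_k\subset\C[[q]]$ be the space of quasimodular forms for $\Gamma_1(N)$ of weight at most $k$. It is finite-dimensional, and $\QM_0=\C$.

For a partition $\lambda$, let $B(\lambda):=\{\lambda_i-i\,:\,i\geq 1\}$ and let $H_\lambda$ be the product of its hook lengths. A {\it bead set} is a subset of $\Z$ which differs from $\Z_{<0}$ in finitely many elements. It equals $B(\lambda)+c$ for a unique partition $\lambda$ and a unique integer $c$, its {\it charge}. For bead sets $X$ and $Y$, the difference of the charges is $|X\setminus Y|-|Y\setminus X|$. Put
$$n_d(X,Y):=\#\{x\in X\,:\,x-d\notin Y\}.$$
For $d>0$, the number of hooks of $\lambda$ of length $d$ is $n_d(B(\lambda),B(\lambda))$.

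The {\it $N$-quotients} $\lambda^{r/N}$ and the {\it charges} $C_r$ of $\lambda$ are defined for $0\leq r\leq N$ by
$$\{k\in\Z\,:\,Nk+r\in B(\lambda)\}=B(\lambda^{r/N})+C_r.$$
Thus $\lambda^{N/N}=\lambda^{0/N}$, $C_N=C_0-1$, and $C_0+\dots+C_{N-1}=0$. The {\it $N$-core} $\eta$ of $\lambda$ is the partition with the same charges and empty quotients. Taking quotients is a bijection from the partitions with core $\eta$ to the $N$-tuples of partitions. The hook lengths of $\lambda$ divisible by $N$ are $N$ times those of its quotients, and by \cite{gks},
\begin{equation}\label{size}
|\lambda|=|\eta|+N\sum_{r=0}^{N-1}|\lambda^{r/N}|,\qquad
|\eta|=\sum_{r=0}^{N-1}\left(\tfrac N2C_r^2+rC_r\right).
\end{equation}

\begin{definition}\label{weight}
Let $h$ run over the {\it signed hook lengths} of $\lambda$, that is, the multiset of hook lengths together with their negatives. With congruences taken mod $N$, put
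$$W(\lambda):=\prod_{h\equiv-1}h\ \Big/\prod_{h\equiv 0}h.$$
The {\it $\eta$-weight} ${\bf w}_{N,\eta}(\lambda)$ is $W(\lambda)/W(\eta)$ if $\lambda$ has $N$-core $\eta$, and is zero otherwise. The {\it $\eta$-bracket} of a function ${\bf f}$ on partitions is
$$\langle{\bf f}\rangle_{{\bf w}_{N,\eta}}:=
\frac{\sum_\lambda{\bf f}(\lambda){\bf w}_{N,\eta}(\lambda)q^{|\lambda|/N}}{\sum_\lambda{\bf w}_{N,\emptyset}(\lambda)q^{|\lambda|/N}}.$$
\end{definition}

If $\langle a\rangle$ is the product of the hook lengths congruent to $a$, then $|W|=\langle1\rangle\langle N-1\rangle/\langle0\rangle^2$. So our weight agrees with that of \cite{engel2} up to sign. The sign is specified only implicitly there, and we check in Appendix B that it agrees as well.

\begin{definition}
Define functions ${\bf p}_k$ on partitions by the expansion at $z=0$ of
$${\bf e}(\lambda,z):=\sum_{x\in B(\lambda)}e^{(x+\frac12)z}=\frac1z+\sum_{k\geq1}{\bf p}_k(\lambda)\frac{z^k}{k!},$$
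continued meromorphically from ${\rm Re}\,z>0$. Let $\Lambda_N:=\C[{\bf p}_k(\lambda^{r/N})]$, filtered by giving ${\bf p}_k$ weight $k+1$. We also regard its elements as functions on $N$-tuples of partitions.
\end{definition}

The first assertion of the following theorem is Theorem 1.6 of \cite{engel2}.

\begin{theorem}\label{main}
For every $N$-core $\eta$ and every ${\bf f}\in\Lambda_N$, the bracket $\langle{\bf f}\rangle_{{\bf w}_{N,\eta}}$ is a quasimodular form for $\Gamma(N)$. More precisely, $F_\eta:=\langle1\rangle_{{\bf w}_{N,\eta}}$ is a holomorphic modular form for $\Gamma(N)$, and if ${\bf f}$ has weight at most $k$, then $\langle{\bf f}\rangle_{{\bf w}_{N,\eta}}\in F_\eta\cdot\QM_k$.
\end{theorem}

We begin by placing the weight in a polynomial family. For partitions $\lambda,\mu$ and $d\in\Z$, let
$$\nu_d(\lambda,\mu):=n_d(B(\lambda),B(\mu))-\max(0,-d).$$
The subtracted term is $n_d(B(\emptyset),B(\emptyset))$. Comparing the charges of $B(\lambda)$ and $B(\mu)+d$ gives $\nu_d(\lambda,\mu)=\nu_{-d}(\mu,\lambda)$. Hence the $\nu_d$ are non-negative and vanish for large $|d|$, and $\nu_h(\lambda,\lambda)$ is the multiplicity of the signed hook length $h$. Moreover,
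\begin{equation}\label{degree}
\sum_d\nu_d(\lambda,\mu)=|\lambda|+|\mu|.
\end{equation}
Indeed, both sides vanish when $\lambda=\mu=\emptyset$. For large $L$, the left side plus $\binom{L+1}2$ counts the pairs $x\in B(\lambda)$, $y\notin B(\mu)$ with $y\leq x+L$. Adding a box to $\lambda$ raises one $x$ by $1$, and adding a box to $\mu$ lowers one $y$ by $1$. Either move increases the count by one.

\begin{definition}
For $m\in\C$, let
$$K_m(\lambda,\mu):=\frac{(-1)^{|\mu|}}{H_\lambda H_\mu}\prod_{d\in\Z}(d-m)^{\nu_d(\lambda,\mu)}.$$
For an $N$-tuple of partitions $\vec\lambda=(\lambda^0,\dots,\lambda^{N-1})$ of total size $|\vec\lambda|$, set $\lambda^N:=\lambda^0$. Given $m\in\C^N$ and ${\bf f}\in\Lambda_N$, define
$${\bf w}_m(\vec\lambda):=\prod_{r=1}^NK_{m_r}(\lambda^{r-1},\lambda^r),\qquad
Z_m({\bf f}):=\sum_{\vec\lambda}{\bf f}(\vec\lambda)\,{\bf w}_m(\vec\lambda)\,q^{|\vec\lambda|}.$$
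\end{definition}

Each coefficient of $Z_m({\bf f})$ is a polynomial in $m$, and $Z_m(1)$ has constant term $1$.

\begin{lemma}\label{fractional}
Let $\lambda$ have core $\eta$, charges $C_r$ and quotients $\lambda^r=\lambda^{r/N}$. For $1\leq r\leq N$, put
$$D_r:=C_{r-1}-C_r,\qquad m^\eta_r:=\tfrac1N-D_r,$$
so that $\sum D_r=1$ and $\sum m_r^\eta=0$. Then ${\bf w}_{N,\eta}(\lambda)={\bf w}_{m^\eta}(\vec\lambda)$.
\end{lemma}

\begin{proof}
Write $m=m^\eta$ and let $h\equiv-1$ mod $N$. If $x=N(k+C_{r-1})+r-1$, then $x-h=N(k-d+C_r)+r$, where $d=h/N+m_r\in\Z$. Sorting the elements $x$ of $B(\lambda)$ by residue therefore gives
$$n_h(B(\lambda),B(\lambda))=\sum_{r=1}^Nn_{h/N+m_r}(B(\lambda^{r-1}),B(\lambda^r)).$$
Subtracting the same identity for $\eta$, we get
$$\nu_h(\lambda,\lambda)-\nu_h(\eta,\eta)=\sum_{r=1}^N\nu_{h/N+m_r}(\lambda^{r-1},\lambda^r).$$
So the numerator of $W(\lambda)$ is that of $W(\eta)$ times $\prod_{r,d}(N(d-m_r))^{\nu_d(\lambda^{r-1},\lambda^r)}$. The denominator of $W(\lambda)$ is $\prod_r(-N^2)^{|\lambda^r|}H_{\lambda^r}^2$, and that of $W(\eta)$ is $1$. The powers of $N$ cancel by (\ref{degree}).
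\end{proof}

Next we evaluate the family at positive integers. For a finite set $A\subset\Z$, let $\Delta(A)$ be the product of $b-a$ over all $a<b$ in $A$. For a bead set $X$, let $\inv(X,A)$ be the number of pairs $(x,a)\in X\times A$ with $x>a$.

\begin{lemma}\label{integral}
Let $m\geq1$ and $c$ be integers, $X=B(\lambda)+c$, and $Y=B(\mu)+c+m$. Then $K_m(\lambda,\mu)=0$ unless $X\subset Y$. If $Y=X\sqcup A$, then $|A|=m$ and
$$K_m(\lambda,\mu)=(-1)^{\inv(X,A)}\frac{\Delta(A)}{\Delta(\{1,\dots,m\})}.$$
\end{lemma}

\begin{proof}
In the product defining $K_m$, the factor $0$ has exponent $\nu_m(\lambda,\mu)=|X\setminus Y|$. This proves the first claim. Now let $Y=X\sqcup A$, so $|A|=m$ by comparing charges. For $d>0$, the factors $d$ and $-d$ have exponents
$$\nu_{m+d}(\lambda,\mu)=n_d(X,Y),\qquad \nu_{d-m}(\mu,\lambda)=n_d(Y,X)-\max(0,m-d),$$
while $d$ occurs $n_d(X,X)+n_d(Y,Y)$ times in $H_\lambda H_\mu$. We have
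\begin{align*}
n_d(Y,X)-n_d(Y,Y)&=\#\{y\in Y\,:\,y-d\in A\},\\
n_d(X,X)-n_d(X,Y)&=\#\{x\in X\,:\,x-d\in A\}.
\end{align*}
The difference of these two numbers counts the pairs in $A$ at distance $d$, and $\max(0,m-d)$ counts such pairs in $\{1,\dots,m\}$. This gives the absolute value. Summing the first equation over $d>0$ shows that the number of negative factors is
$$|\mu|+\inv(Y,A)-\tbinom m2=|\mu|+\inv(X,A),$$
which gives the sign.
\end{proof}

Let $m_1,\dots,m_N$ be positive integers. Put $t_r:=m_1+\dots+m_r$ and $t:=t_N$. Divide the indices $0\leq i<t$ into $N$ {\it blocks}, writing $r(i)=r$ when $t_{r-1}\leq i<t_r$. Let
$$\mathcal A_t:=\left\{(a_0,\dots,a_{t-1})\in\Z^t\,:\,\textrm{the $a_i$ are distinct mod $t$ and }\textstyle\sum a_i=\binom t2\right\}.$$
This set contains $\rho:=(0,1,\dots,t-1)$. For $a\in\mathcal A_t$, let $\epsilon(a)$ be the sign of the permutation $i\mapsto a_i$ of $\Z/t\Z$. Finally, put
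$$Q(a):=\frac1{2t}\sum_i(a_i^2-i^2),\qquad\Delta_m(a):=\prod_{i<j,\ r(i)=r(j)}(a_j-a_i).$$

\begin{proposition}\label{lattice}
Let $m\in\Z_{>0}^N$, and let ${\bf f}\in\Lambda_N$ have weight at most $k$. There is a polynomial $f\in\C[a_0,\dots,a_{t-1}]$ of degree at most $k$ such that
$$Z_m({\bf f})=\sum_{a\in\mathcal A_t}\epsilon(a)\,\Delta_m(a)f(a)\,p^{Q(a)}q^{-\sum_ir(i)(a_i-i)}.$$
\end{proposition}

\begin{proof}
Put $X_r:=B(\lambda^r)+t_r$. By Lemma \ref{integral}, the tuples $\vec\lambda$ which contribute are those with
$$X_0\subset X_1\subset\dots\subset X_N=X_0+t.$$
List the elements of $A_r:=X_r\setminus X_{r-1}$ in increasing order, and concatenate these lists to get $a\in\Z^t$. Since $X_0-t\subset X_0$, the set $X_0$ meets each class mod $t$ in a half-line. So the $a_i$ are distinct mod $t$, and
\begin{equation}\label{chain}
X_r=\{a_i-nt\,:\,0\leq i<t,\ n\geq1\}\sqcup\{a_i\,:\,i<t_r\}.
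\end{equation}
Conversely, for any $a$ with distinct residues, (\ref{chain}) defines a chain of bead sets with $X_N=X_0+t$. The charge of $X_0$ is $\sum\lfloor a_i/t\rfloor$, which vanishes exactly when $a\in\mathcal A_t$. Thus the contributing tuples correspond bijectively to the $a\in\mathcal A_t$ which increase on each block.

To find the sign, note that $\sum_r\inv(X_{r-1},A_r)$ counts the pairs $(x,j)$ with $x\in X_0\cup\{a_0,\dots,a_{j-1}\}$ and $x>a_j$. Two indices $i<j$ contribute the numbers $a_j-nt>a_i$ with $n\geq1$ and the numbers $a_i-nt>a_j$ with $n\geq0$. So the count is
$$\sum_{i<j}\big|\lfloor(a_j-a_i)/t\rfloor\big|,$$
which is Shi's expression for the length of an affine permutation \cite{shi}. Write $a_i=tk_i+\sigma_i$ with $0\leq\sigma_i<t$. The floor is $k_j-k_i-1$ if $\sigma_i>\sigma_j$ and is $k_j-k_i$ otherwise. Since $\sum_{i<j}(k_j-k_i)\equiv(t-1)\sum k_i=0$ mod $2$, the count has the parity of the permutation $\sigma$. Hence
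$${\bf w}_m(\vec\lambda)=\epsilon(a)\Delta_m(a)/\Delta_m(\rho).$$

Summing $e^{xz}$ over (\ref{chain}) gives
$$e^{(t_r-\frac12)z}\,{\bf e}(\lambda^r,z)=\frac1{e^{tz}-1}\sum_ie^{a_iz}+\sum_{i<t_r}e^{a_iz}.$$
Therefore ${\bf p}_j(\lambda^r)$ is a polynomial in $a$ of degree at most $j+1$, symmetric in each block, and ${\bf f}(\vec\lambda)$ is such a polynomial of degree at most $k$. Subtract the same identity for $a=\rho$, where every $\lambda^r$ is empty. The coefficient of $z$ gives $|\lambda^r|=Q(a)+\sum_{i<t_r}(a_i-i)$, so
$$|\vec\lambda|=NQ(a)-\sum_ir(i)(a_i-i).$$
We have now written the summand of $Z_m({\bf f})$ as a function of $a$ which is invariant under permutations within blocks. We may therefore sum over all of $\mathcal A_t$, taking $f={\bf f}/(\Delta_m(\rho)\prod m_r!)$.
\end{proof}

Define the theta function
$$\theta(x):=(1-x)\prod_{n\geq1}\frac{(1-p^nx)(1-p^n/x)}{(1-p^n)^2}.$$
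It satisfies $\theta(px)=\theta(1/x)=-\theta(x)/x$. Macdonald's identity of type $A$ \cite{mac} states that
\begin{equation}\label{macdonald}
\sum_{a\in\mathcal A_t}\epsilon(a)\,p^{Q(a)}\prod_ix_i^{a_i-i}=c_t(p)\prod_{i<j}\theta(x_i/x_j),
\end{equation}
where $c_t(p)$ is independent of $x$. We do not need the value of $c_t(p)$, and without it the proof is a few lines long; see Appendix A.

Taking the logarithm of the product for $\theta$, we find for $0\leq j<N$ that
\begin{equation}\label{taylor}
\theta(q^je^u)=\exp\bigg(-\sum_{k\geq1}G_{k,j}\frac{u^k}{k!}\bigg)\cdot
\begin{cases}\theta(q^j)&\textrm{if }j\neq0,\\-u&\textrm{if }j=0,\end{cases}
\end{equation}
where, up to an additive constant,
$$G_{k,j}=\sum_{\substack{n,d\geq1\\ d\equiv j\,(N)}}n^{k-1}q^{nd}+(-1)^k\!\!\sum_{\substack{n,d\geq1\\ d\equiv-j\,(N)}}\!\!n^{k-1}q^{nd}.$$
Apart from its constant term and a scalar, this is the Eisenstein series $\sum_{c\equiv j\,(N)}\sum'_d(c\tau+d)^{-k}$, regularized as usual for $k\leq 2$. That series is a modular form of weight $k$ for $\Gamma_1(N)$, after adding a multiple of $E_2$ if $k=2$; see \cite[Sections 4.2, 4.6, 4.8]{ds}. Thus $G_{k,j}\in\QM_k$.

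For $0<j<N$ we have $\theta(q^j)\in1+q\C[[q]]$. So for any $m\in\C^N$ we may define
$$\Theta_m:=\prod_{1\leq r<s\leq N}\theta(q^{s-r})^{m_rm_s}\in1+q\C[[q]],$$
and its coefficients are polynomials in $m$.

\begin{theorem}\label{family}
Let $m\in\C^N$, and let ${\bf f}\in\Lambda_N$ have weight at most $k$. Then $Z_m({\bf f})/Z_m(1)\in\QM_k$. Furthermore, $Z_m(1)/\Theta_m$ depends only on $m_1+\dots+m_N$.
\end{theorem}

\begin{proof}
First let $m\in\Z_{>0}^N$, and let $\Phi(u)$ be the value of (\ref{macdonald}) at $x_i=q^{-r(i)}e^{u_i}$. Proposition \ref{lattice} and the left side of (\ref{macdonald}) give
$$Z_m({\bf f})=(\Delta_mf)(\rho+\partial_u)\,\Phi\,\big|_{u=0}.$$
The right side of (\ref{macdonald}), together with (\ref{taylor}), gives
$$\Phi(u)=c_t(p)\,\Theta_m\,\Delta_m(u)\,\Xi(u),$$
where the Taylor coefficients of $\Xi$ of total degree $j$ lie in $\QM_j$. The differential operator has coefficients in $\C$ and order at most $\deg\Delta_m+k$, and $\Delta_m(u)$ is homogeneous. So only the terms of $\Xi$ of degree at most $k$ contribute, and
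$$Z_m({\bf f})\in c_t(p)\,\Theta_m\cdot\QM_k.$$
Taking ${\bf f}=1$ and $k=0$, we see that $Z_m(1)/\Theta_m$ is the unique scalar multiple of $c_t(p)$ with constant term $1$. Both claims follow for $m\in\Z_{>0}^N$.

Now the coefficients of $Z_m({\bf f})/Z_m(1)$ are polynomials in $m$. Form a matrix whose rows are the coefficients of this series and of a basis of $\QM_k$. Its maximal minors are polynomials in $m$ which vanish on $\Z_{>0}^N$, hence everywhere. This proves the first claim. Similarly, the coefficients of $Z_m(1)/\Theta_m$ are polynomials which are unchanged by the substitution $m\mapsto(\sum m_r-N+1,1,\dots,1)$ on $\Z_{>0}^N$, hence everywhere.
\end{proof}

We return to the $\eta$-bracket. By Lemma \ref{fractional}, formula (\ref{size}) and Theorem \ref{family},
$$\langle{\bf f}\rangle_{{\bf w}_{N,\eta}}=q^{|\eta|/N}\frac{Z_{m^\eta}({\bf f})}{Z_{m^\emptyset}(1)}=F_\eta\,\frac{Z_{m^\eta}({\bf f})}{Z_{m^\eta}(1)}\in F_\eta\cdot\QM_k.$$
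Since $m^\eta$ and $m^\emptyset$ both sum to zero, the theorem also gives $F_\eta=q^{|\eta|/N}\Theta_{m^\eta}/\Theta_{m^\emptyset}$. Expand $m^\eta_rm^\eta_s=D_rD_s-(D_r+D_s)/N+1/N^2$. As $\theta(q^j)=\theta(q^{N-j})$ and $\sum D_r=1$, the product
$$\prod_{r<s}\theta(q^{s-r})^{D_r+D_s}=\prod_{0<j<N}\theta(q^j)$$
is independent of $\eta$. For the empty core, $D=(0,\dots,0,1)$. Therefore
\begin{equation}\label{product}
F_\eta=q^{|\eta|/N}\prod_{r<s}\theta(q^{s-r})^{D_rD_s}.
\end{equation}
The next proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
The product (\ref{product}) is a holomorphic modular form for $\Gamma(N)$ of weight $\kappa:=-\sum_{r<s}D_rD_s$.
\end{proposition}

\begin{proof}
For $v=(v_1,v_2)\in\Q^2\setminus\Z^2$, put $y=e^{2\pi i(v_1\tau+v_2)}$. Up to a fixed scalar, the {\it Klein form} of index $v$ is
$$\kl_v(\tau):=e^{\pi iv_2(v_1-1)}q^{v_1(v_1-1)/2}(1-y)\prod_{n\geq1}\frac{(1-q^ny)(1-q^n/y)}{(1-q^n)^2}.$$
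It has no zeros or poles in the upper half-plane. By \cite[Chapter 2, Section 1]{kl}, for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ and $n\in\Z^2$,
\begin{align}
\kl_v(\gamma\tau)&=(c\tau+d)^{-1}\kl_{v\gamma}(\tau),\label{k1}\\
\kl_{v+n}&=(-1)^{n_1n_2+n_1+n_2}e^{\pi i(n_2v_1-n_1v_2)}\kl_v.\label{k2}
\end{align}
In particular, the order of $\kl_v$ in $q$ is $-\frac12\{v_1\}(1-\{v_1\})$, where braces denote the fractional part. Let
$$G:=\prod_{r<s}\kl_{((s-r)/N,\,0)}^{D_rD_s},\qquad S_e:=\sum_{r<s}D_rD_s(s-r)^e.$$

{\it The power of $q$.} Let $j$ run from $0$ to $N-1$. Summation by parts gives $\sum rD_r=N(1-C_0)$ and $\sum r^2D_r=N^2(1-C_0)+2\sum jC_j$. Since also $D_1+\dots+D_j=C_0-C_j$, we find
\begin{align*}
S_1&=\textstyle\sum(C_0-C_j)(1-C_0+C_j)=NC_0(1-C_0)-\sum C_j^2,\\
S_2&=\textstyle\sum r^2D_r-(\sum rD_r)^2=N^2C_0(1-C_0)+2\sum jC_j.
\end{align*}
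So $S_2$ is even, and $S_2-NS_1=2|\eta|$ by (\ref{size}). As $\kl_{(j/N,0)}(N\tau)=q^{j(j-N)/2N}\theta(q^j)$ for $0<j<N$, it follows that $F_\eta(\tau)=G(N\tau)$.

{\it The level.} Let $\gamma\in\Gamma(N)$ and write $a=1+N\alpha$. Then $N\gamma\tau=\gamma'(N\tau)$ with $\gamma'=\left(\begin{smallmatrix}a&Nb\\c/N&d\end{smallmatrix}\right)\in SL_2(\Z)$, and
$$(j/N,0)\gamma'=(j/N,0)+j(\alpha,b).$$
By (\ref{k2}), this shift multiplies $\kl_{(j/N,0)}$ by $\xi^{j^2}$, where $\xi=(-1)^{\alpha b+\alpha+b+b/N}=\pm1$. The total factor is $\xi^{S_2}=1$, so (\ref{k1}) gives $F_\eta(\gamma\tau)=(c\tau+d)^\kappa F_\eta(\tau)$.

{\it The cusps.} Let $\gamma\in SL_2(\Z)$ and put $x_r:=ra/N\in\R/\Z$. By (\ref{k1}), the order in $q$ of $(c\tau+d)^{-\kappa}G(\gamma\tau)$ is
\begin{equation}\label{order}
-\frac12\sum_{r<s}D_rD_s\,\{x_s-x_r\}(1-\{x_s-x_r\}).
\end{equation}
This is non-negative by the usual proof of the hypermetric inequality \cite{dl}. Cut $\R/\Z$ into two arcs at two independent uniformly random points. The cut separates $x_r$ from $x_s$ with probability $2\{x_s-x_r\}(1-\{x_s-x_r\})$. If the integers $D_r$ on one arc sum to $n$, then the sum of $D_rD_s$ over the separated pairs is $n(1-n)\leq0$. Taking expectations shows that (\ref{order}) is non-negative.

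Thus $G$ is bounded at every cusp. So is $G(N\tau)$, because $\left(\begin{smallmatrix}N&0\\0&1\end{smallmatrix}\right)\gamma$ is an element of $SL_2(\Z)$ times an upper triangular matrix.
\end{proof}

\begin{remark}
Take $N=3$ and $\eta=(1)$. Then $D=(1,1,-1)$, and (\ref{product}) is the weight one form $q^{1/3}\prod(1-q^{3n})^3/(1-q^n)=q^{1/3}(1+q+\cdots)$. Directly from Definition \ref{weight}, the partitions $(4),(2,2),(1^4)$ have $\eta$-weights $\frac89,-\frac49,\frac89$, while $(3),(2,1),(1^3)$ have $\emptyset$-weights $\frac29,-\frac19,\frac29$. This gives the same coefficient $\frac43-\frac13=1$.
\end{remark}

\begin{remark}
The parameters $m^\eta$ lie on the hyperplane $\sum m_r=0$, whereas the lattice sums live at $\sum m_r=t>0$. Leaving the hyperplane is what makes the argument short. It does not produce the integral formula for the $n$-point function which \cite{engel2} obtains on the way to the theorem.
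\end{remark}

\section*{Appendix A.}

For completeness we recall the classical proof of (\ref{macdonald}); compare \cite{rs}. Fix $0<|p|<1$. After multiplication by $\prod x_i^i$, the claim is that
$$S(x):=\sum_{a\in\mathcal A_t}\epsilon(a)\,p^{Q(a)}\prod_ix_i^{a_i}\qquad\textrm{and}\qquad P(x):=\prod_{i<j}x_j\,\theta(x_i/x_j)$$
are proportional. Both are holomorphic and antisymmetric on $(\C^*)^t$. Replacing $x_0$ by $px_0$ multiplies both by $(-1)^{t-1}x_0^{-t}\prod_ix_i$. For $P$, this follows from $\theta(px)=-\theta(x)/x$. For $S$, use the bijection
$$a\mapsto a'=(a_0+1-t,\,a_1+1,\,\dots,\,a_{t-1}+1)$$
of $\mathcal A_t$, which satisfies $\epsilon(a')=(-1)^{t-1}\epsilon(a)$ and $Q(a')+a_0'=Q(a)$. By antisymmetry, the same law holds in every variable.

Since $S$ vanishes on $x_i=x_j$, it vanishes on all the hypersurfaces $x_i=p^nx_j$ with $i\neq j$ and $n\in\Z$. These are exactly the zeros of $P$, and they are simple. So $S/P$ is a holomorphic function on the compact connected manifold $(\C^*/p^\Z)^t$, and is constant.

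\section*{Appendix B.}

This appendix only matches conventions and is not used above. In \cite[Theorem 1.9]{engel2}, the weight of a partition with core $\eta$ and quotients $\vec\lambda$ is given the sign of a diagonal entry of a certain operator. Written out, that entry is the following determinant. For large $\ell$, let $B_\ell(\lambda):=\{\lambda_i-i+\ell\,:\,1\leq i\leq\ell\}$. Take the principal minor, on the indices $Nb+r$ with $0\leq r<N$ and $b\in B_\ell(\lambda^r)$, of the matrix with entries
$$[x^iy^j]\ (1-x^N)^{C_{i-1}-C_i-\frac1N}(1-y^N)^{C_{j+1}-C_j+\frac1N}\left(\frac1{1-y}-\frac x{1-xy}\right).$$
In this formula only, subscripts of $C$ are reduced mod $N$ to $\{0,\dots,N-1\}$. We show that the minor equals ${\bf w}_{m^\eta}(\vec\lambda)$, which is our weight by Lemma \ref{fractional}.

Group the rows and columns by residue into $\ell\times\ell$ blocks, and put
$$g_m(b,a):=[X^bY^a]\ \frac1{1-XY}\left(\frac{1-Y}{1-X}\right)^m.$$
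For $0<r<N$, the only non-zero block in row $r$ is in column $r-1$, and its entries are $-g_{m^\eta_r}(b,a)$. The block in row $0$ and column $N-1$ has entries $g_{m^\eta_N}(b,a)$, because
$$\frac1{1-Y}-\frac X{1-XY}=\frac{1-X}{(1-Y)(1-XY)}.$$
The minus signs contribute $(-1)^{(N-1)\ell}$, and so does the cyclic permutation of the blocks. It therefore suffices to show that
$$\det\big(g_m(b,a)\big)_{b\in B_\ell(\mu),\,a\in B_\ell(\lambda)}=K_m(\lambda,\mu)$$
as polynomials in $m$. The operator $X\partial_X-Y\partial_Y+m$ sends the generating function of $g_m$ to $m(1-X)^{-m-1}(1-Y)^{m-1}$. Hence
$$g_m(b,a)=\frac{(-1)^a}{a!\,b!}\cdot\frac{\prod_{d=-b}^a(m-d)}{m-(a-b)}.$$
By Cauchy's determinant and the formula $H_\lambda=\prod_{a\in B_\ell(\lambda)}a!\,/\Delta(B_\ell(\lambda))$, the determinant is
$$\frac{(-1)^{|\lambda|}}{H_\lambda H_\mu}\cdot\frac{\prod_a\prod_{d=0}^a(m-d)\ \prod_b\prod_{d=-b}^{-1}(m-d)}{\prod_{a,b}(m-(a-b))}.$$
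For $d\geq0$, the exponent of $m-d$ counts the $a\in B_\ell(\lambda)$ with $a\geq d$ and $a-d\notin B_\ell(\mu)$, so it is $\nu_d(\lambda,\mu)$. For $d<0$ it is likewise $\nu_{-d}(\mu,\lambda)=\nu_d(\lambda,\mu)$. By (\ref{degree}), the determinant is $K_m(\lambda,\mu)$.

\end{document}
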